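\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\sub}[1]{\par\vspace{3mm}\noindent{\bf #1}\par\vspace{3mm}}
\newcommand{\epi}[2]{\begin{flushleft}{\footnotesize #1\\ #2}\end{flushleft}}
\newcommand{\app}[1]{\par\vspace{6mm}\noindent{\Large\bf #1}\par\vspace{4mm}}

\begin{document}

\title{How Rare Are the Exceptions to Boltzmann's Law\\ on the Kac Ring?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I determine the exact exponential rate at which the scatterer
configurations of the Kac ring that violate Boltzmann's law by a small
fixed amount become rare, for the worst initial colouring and over the
whole time preceding the recurrence. After relaxation, the rate is
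obtained for violations of every size. It depends on the least prime
factor of the number of sites. At a generic late time the rate is a
Legendre transform of Onsager's free energy, and it has a phase
transition exactly when the density of scatterers is below $1/2-1/\pi$.
\end{abstract}

\section{Introduction}
\epi{\dots the impossibility of an uncompensated decrease of entropy\\
seems to be reduced to improbability.}{J. W. Gibbs}

In Boltzmann's account of irreversibility, a macroscopic law holds
because the microscopic states that disobey it are rare. Bricmont's
defence of this account \cite{Br} has one worked example, the ring model
of Kac \cite{Ka}. The result stated there is that, on a ring of $n$
sites, for arbitrary initial colours and at a {\it fixed} time, the
fraction of scatterer configurations that disobey Boltzmann's law is
$O(n^{-1/2})$. My aim is to find how small this fraction really is, when
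the system is watched during its entire history.

Several refinements are known. Laws of large numbers on bounded time
intervals are presented in \cite{MNS,Ma}. Gottwald and Oliver \cite{GO}
studied the variance, and times of order $n^\alpha$ with $\alpha<1$. The
closest works are those of De Bi\`evre and Parris \cite{DP} and of Hiura
\cite{Hi}. The former bound the probability of leaving equilibrium by
$\exp(-\gamma n^{1-\alpha})$, on a time interval that grows like a power
of $n$. The latter computes the large deviations on a bounded time
interval when the scatterers are frozen in a typical configuration and
the colours are random. He points out that the problem becomes difficult
when atypical scatterer configurations are counted, and obtains the
covariance in that case\footnote{These two papers use independent
scatterers. I fix their number, as in \cite{Ka,Br}. See Remark 3 in
Section 3 for independent scatterers.}.

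It is these atypical configurations that I shall count. I first compute
their exponential rate along an arbitrary sequence of times (Sect. 2).
The main result is the rate for the whole curve, with matching upper and
lower bounds (Sect. 3). For instance, let the density of scatterers be
$\mu$, let $n$ be odd and let $\delta$ be small. For the worst colouring,
the fraction of curves that ever deviate by $\delta$ from Boltzmann's law
before the recurrence sets in is
\[
\exp\Big\{-n\Big[(1-\mu)D\Big(\frac{\delta}{1-\mu}\Big)-D(\delta)\Big]+o(n)\Big\},
\]
where $D$ is the entropy deficit defined in (\ref{HD}). For even $n$ the
rate is strictly smaller. Finally, I show that at generic late times
Einstein's fluctuation formula fails, and that the correct rate can be
singular (Sect. 4). The proofs are in the appendices.

The method is to recognize the counting problem as a two-dimensional
Ising model. Winding a chain into a plane lattice is an idea of Kramers
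and Wannier \cite{KrW}. The exact solution is due to Onsager \cite{On},
and was written out for helical tori in \cite{Li}; I use it in the form
of Kac and Ward \cite{KW}, as proved on the torus by Cimasoni \cite{Ci}.
Other large deviation problems in one dimension have been turned into spin
systems in \cite{CCGR,JS}. I have not found the connection with the Kac
ring in the literature. Besides the exact solution, one needs to optimize
over the colourings, to compare all the cylinders into which the torus can
degenerate, and to control the early times.

\section{The ring as an Ising model}
\epi{The same equations have the same solutions.}{R. P. Feynman}

\sub{2.1. The problem.}

Each site $i\in\ZZ/n\ZZ$ carries a ball of initial colour $\eta_i=\pm1$,
with $+1$ for white. A set $S$ of $m$ bonds carries scatterers. Put
$\epsilon_i=-1$ if $(i,i+1)\in S$, and $\epsilon_i=1$ otherwise. At every
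step all balls advance by one site, and those that pass a scatterer change
colour. The mean colour at time $t$ is thus
\begin{equation}\label{M}
M(t)=\frac1n\sum_{i=0}^{n-1}\eta_i\,\epsilon_i\epsilon_{i+1}\cdots\epsilon_{i+t-1}.
\end{equation}
Let $\PP$ be the uniform measure on the sets $S$ of size $m$. Throughout,
\[
n\to\infty,\qquad m/n\to\mu\in(0,\tfrac12),\qquad r=1-2\mu .
\]
Boltzmann's law is $M(t)=r^tM(0)$. It fails at the recurrence, since
$M(n)=\pm M(0)$. The entropy per site and its deficit are
\begin{equation}\label{HD}
H(x)=-\frac{1+x}2\log\frac{1+x}2-\frac{1-x}2\log\frac{1-x}2,
\qquad D(x)=\log2-H(x).
\end{equation}
In particular, $\binom nm=e^{nH(r)+o(n)}$.

\sub{2.2. A second dimension.}

Suppose for a moment that $m$ is even and that all balls are white. We can
write $\epsilon_i=s_is_{i+1}$ with $s\in\{\pm1\}^{\ZZ/n\ZZ}$. Then $1-2m/n$
and $M(t)$ become, respectively,
\[
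U(s)=\frac1n\sum_is_is_{i+1},\qquad V(s)=\frac1n\sum_is_is_{i+t}.
\]
Their generating function is
\[
Z_{n,t}(J,K)=\sum_s e^{n(JU(s)+KV(s))}.
\]
The map $(a,b)\mapsto a+bt$ identifies the ring with $\ZZ^2/L_{n,t}$, where
\[
L_{n,t}=\{(a,b)\in\ZZ^2:\ a+bt\equiv0\ ({\rm mod}\ n)\}.
\]
So $Z_{n,t}$ is the partition function of the square lattice Ising model
on a torus, with horizontal coupling $J$ and vertical coupling $K$. The
time enters only through the shape of that torus.

\sub{2.3. Resonant and generic times.}

Let $0<t_n<n$. I say that this sequence has {\it type} $w\in\ZZ^2$ if each
integer multiple of $w$ lies in $L_{n,t_n}$ for all large $n$, and each
other vector lies outside $L_{n,t_n}$ for all large $n$. Every sequence has
a subsequence with a type\footnote{By a diagonal argument, we may assume
that each vector is eventually inside or eventually outside. The vectors
eventually inside form a group. It has rank at most one, because the
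determinant of two vectors of $L_{n,t}$ is divisible by $n$.}. Either $w=0$,
or we may take $w=(a,b)$ with $b\geq1$.

Type $0$ is the generic case, in which the torus converges to the plane. It
occurs whenever $t_n\to\infty$ and $t_n/n$ tends to zero or to an irrational
number. The other types are resonances, where the torus converges to a
cylinder.

For $J,K\geq0$, put
\begin{gather*}
A=\sinh2J,\qquad B=\sinh2K,\qquad C=\cosh2J\cosh2K,\\
Q(\theta,\phi)=C-A\cos\theta-B\cos\phi .
\end{gather*}
Let $\nu_0$ be the law of two independent uniform angles $\theta,\phi$.
Under $\nu_{(a,b)}$, let $\theta$ be uniform, and let $\phi$ be uniform
among the $b$ solutions of $a\theta+b\phi\equiv\pi$ (mod $2\pi$). Define
\begin{align}
f_w(J,K)&=\log2+\frac12\int\log Q\,d\nu_w,\label{f}\\
I_w(\delta)&=H(r)-\inf_{J,K\geq0}\,[f_w(J,K)-Jr-K\delta],
\qquad 0\leq\delta\leq1.\label{I}
\end{align}
The function $f_0$ is Onsager's free energy.

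\begin{theorem}\label{T1}
If $t_n$ has type $w$ and $0<\delta<1$, then
\[
\max_\eta\PP\big(|M(t_n)|\geq\delta\big)=e^{-nI_w(\delta)+o(n)}.
\]
\end{theorem}

Two types will matter most. For them, Appendix 2 gives
\begin{align}
f_{(0,2)}(J,K)&=\tfrac12\log\big(2C+2\sqrt{C^2-A^2}\,\big),\label{ladder}\\
I_{(1,2)}(\delta)&=
\begin{cases}
(1-\mu)D\big(\frac{\delta}{1-\mu}\big)-D(\delta),&\delta^2\leq r,\\[1mm]
D(\delta)-D(r),&\delta^2\geq r.
\end{cases}\label{zig}
\end{align}

\section{The whole curve}
\epi{Any large deviation is done in the least unlikely\\
of all the unlikely ways!}{F. den Hollander \cite{dH}}

Let $n\to\infty$ along a sequence on which the least prime factor of $n$ is
either a constant $p$ or tends to infinity. In the second case I write
$p=\infty$. Put
\[
R_p=\min\{I_{(1,2)},I_{(0,p)}\}\quad(p<\infty),\qquad R_\infty=I_{(1,2)}.
\]

\begin{theorem}\label{T2}
There is a $\delta_0>0$, depending only on $\mu$, such that the following
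holds whenever $T_n\to\infty$ and $T_n\leq n/3$.
\begin{enumerate}
\item[(a)] For every $0<\delta<1$,
\[
\max_\eta\PP\Big(\max_{T_n\leq t\leq n-T_n}|M(t)|\geq\delta\Big)
=e^{-nR_p(\delta)+o(n)}.
\]
\item[(b)] For every $0<\delta<\delta_0$,
\[
\max_\eta\PP\Big(\max_{0\leq t\leq n-T_n}|M(t)-r^tM(0)|\geq\delta\Big)
=e^{-nR_p(\delta)+o(n)}.
\]
\item[(c)] On $(0,1)$ one has $R_p\geq R_2=I_{(0,2)}>0$. For $p\geq3$, one
has $R_p=I_{(1,2)}$ on $(0,\delta_0)$. For $3\leq p<\infty$, one has
$R_p=I_{(0,p)}<I_{(1,2)}$ near $\delta=1$.
\item[(d)] If $m$ is even and $\delta^2<r$, then (a) and (b) also hold with
the all-white colouring in place of the maximum over $\eta$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks}
\begin{enumerate}
\item The margin $T_n$ may grow arbitrarily slowly. It cannot be replaced by
a constant independent of $\delta$, since the all-white ring has
$|M(n-j)|=|M(j)|\approx r^j$.

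\item A small violation is most easily produced half way to the
recurrence, at $t=\lfloor n/2\rfloor$. Its cost depends on the parity of
$n$. As $\delta\to0$,
\begin{equation}\label{small}
R_p(\delta)\sim\frac{1-r^2}{4(1+r^2)}\,\delta^2\quad(n\mbox{ even}),\qquad
R_p(\delta)\sim\frac{1-r}{2(1+r)}\,\delta^2\quad(n\mbox{ odd}).
\end{equation}
For finite $p$, an almost complete return to a single colour is most easily
produced at a multiple of $n/p$.

\item Suppose that the scatterers are independent, with density $\mu$, and
let $\tanh J_r=r$. The weight of $S$ is then
$e^{J_r\sum\epsilon_i}/(2\cosh J_r)^n$. The proof of Lemma \ref{count},
applied to each parity of $|S|$, gives
\[
\EE e^{nKM(t)}\leq2Z_{n,t}(J_r,K)/(2\cosh J_r)^n .
\]
With Lemmas \ref{press} and \ref{comp} and the proof of Lemma \ref{early},
this shows that the event in (b) has probability at most $e^{-\gamma n}$,
for some $\gamma>0$, uniformly in $\eta$. So the bound of \cite{DP} is
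improved in its own setting as well.
\end{enumerate}

\section{Does the ring forget its initial state?}

\sub{4.1. Einstein's formula.}

In equilibrium all colourings are equally likely, and a fluctuation
$M\geq\delta$ has probability $e^{-nD(\delta)+o(n)}$. This is Einstein's
formula. One might expect it to apply long after the relaxation, at least
away from the resonances. Hiura \cite{Hi} observed, for frozen typical
scatterers and with $n\to\infty$ before $t\to\infty$, that the fluctuations
keep a trace of the initial state. Here is the answer when all
microscopic states are counted.

Let $\mathcal I(x,v,y)$ be the mutual information of two random signs with
means $x$ and $v$ whose product has mean $y$. Set it equal to $+\infty$ if
there is no such pair.

\begin{theorem}\label{T3}
Let $t_n$ have type $0$, and let $0<\delta<1$.
\begin{enumerate}
\item[(a)] For the all-white colouring and either parity of $m$, each of the
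events $M(t_n)\geq\delta$ and $M(t_n)\leq-\delta$ has probability
$e^{-nI_0(\delta)+o(n)}$. Moreover, $I_0(\delta)<D(\delta)$.
\item[(b)] Let $\eta$ be uniform among the colourings with $M(0)=x_n$,
independently of $S$, where $x_n\to x\in(-1,1)$. Then
\[
\lim\frac1n\log\PP\big(M(t_n)\geq\delta\big)
=-\min_{|v|\leq1,\ y\geq\delta}\,[I_0(|v|)+\mathcal I(x,v,y)].
\]
If $x\neq0$, this minimum is strictly less than $D(\delta)$.
\end{enumerate}
\end{theorem}

Thus a ring prepared in any non-equilibrium macrostate remains
exponentially more likely to fluctuate than a ring in equilibrium.

\sub{4.2. A phase transition.}

The ring is one-dimensional and its balls do not interact. Nevertheless,
the rate $I_0$ can see the Ising critical line.

\begin{theorem}\label{T4}
If $\mu\geq\frac12-\frac1\pi$, then $I_0$ is real analytic on $(0,1)$. If
$\mu<\frac12-\frac1\pi$, define $\alpha\in(0,\frac\pi2)$ and $\delta_c$ by
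\begin{equation}\label{crit}
r=\frac{2\alpha}{\pi\sin\alpha},\qquad
\delta_c=\frac{\pi-2\alpha}{\pi\cos\alpha}.
\end{equation}
Then $I_0$ is $C^2$ on $(0,1)$ and real analytic away from $\delta_c$, and
\[
I_0''(\delta)-I_0''(\delta_c)\asymp\frac1{\log(1/|\delta-\delta_c|)}
\qquad(\delta\to\delta_c).
\]
\end{theorem}

Here $\asymp$ means that the ratio of the two sides stays between positive
constants. The singularity is weaker than Onsager's logarithm because the
number of scatterers is fixed. Such weakening by a constraint is known
in equilibrium as Fisher renormalization \cite{Fi}.

\section{Conclusion: What is left open?}

The exceptions to Boltzmann's law form an exponentially small fraction of
the scatterer sets, up to the onset of the recurrence, and the exponent is
now known. It is not given by the entropy deficit: it retains the initial
state, the time of observation and the arithmetic of $n$.

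The results have limits. I have not computed the prefactors. For
$\delta\geq\delta_0$, the event in Theorem \ref{T2}(b) is still
exponentially rare, but its rate may be set by the first few time steps,
and I have not determined it. The joint law at $k$ different times leads,
by the substitution of Section 2.2, to an Ising model on a quotient of
$\ZZ^{k+1}$, so a closed formula should not be expected for generic times
when $k\geq2$.

\app{APPENDIX 1. Counting at a single time.}

I write $r_n=1-2m/n$, and take $n$ so large that $r_n>0$. I shall use the
high temperature expansion
\begin{equation}\label{HT}
Z_{n,t}=(2\cosh J\cosh K)^n\sum_{\Gamma}(\tanh J)^{h(\Gamma)}(\tanh K)^{v(\Gamma)}.
\end{equation}
The sum is over the sets $\Gamma$ of edges of $\ZZ^2/L_{n,t}$ with even degree
at every vertex, and $h(\Gamma)$, $v(\Gamma)$ count the horizontal and
vertical edges. Multiple edges are kept distinct.

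\begin{lemma}\label{count}
For $0<t<n$ and $J,K\geq0$,
\[
\frac{\#\{s:U\geq r_n,\ V\geq\delta\}}{2(n+1)}
\leq\max_\eta\#\{S:M(t)\geq\delta\}
\leq e^{-n(Jr_n+K\delta)}Z_{n,t}(J,K).
\]
\end{lemma}

\begin{proof}
If $\epsilon_i=\tau_is_is_{i+1}$ with signs $\tau_i$, then
\begin{equation}\label{gauge}
M(t)=\frac1n\sum_i(\eta_i\tau_i\cdots\tau_{i+t-1})\,s_is_{i+t}.
\end{equation}
For the upper bound, fix $\tau$ with $\prod\tau_i=(-1)^m$. Every $S$ of
size $m$ then comes from some $s$, so that
\[
\#\{S:M(t)\geq\delta\}\leq e^{-n(Jr_n+K\delta)}\sum_se^{J\sum_i\epsilon_i+nKM(t)}.
\]
By (\ref{gauge}), the last sum is an Ising partition function with couplings
$\pm J$ and $\pm K$. Its expansion is (\ref{HT}) with signs inserted, so it is
at most $Z_{n,t}(J,K)$.

For the lower bound I use Knuth's balancing trick \cite{Kn}. For
$0\leq k\leq n$, let $\tau^k_i=-1$ if $0\leq i<k$, and $\tau^k_i=1$ if
$k\leq i<n$. Let $U(s)\geq r_n$. The number of negative terms in the
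sequence $\tau^k_is_is_{i+1}$ is at most $m$ for $k=0$, and at least
$n-m>m$ for $k=n$. It changes by one when $k$ does, so it equals $m$ for
some $k$. Hence one value of $k$ serves for at least a fraction $1/(n+1)$ of
the $s$ with $U\geq r_n$ and $V\geq\delta$. For that $k$, choose
$\eta_i=\tau^k_i\cdots\tau^k_{i+t-1}$. Then $M(t)=V(s)$ by (\ref{gauge}), and
the map $s\mapsto S$ is at most two to one.
\end{proof}

Since $C^2-(A+B)^2=(1-AB)^2$, we can write
\begin{equation}\label{Q}
Q=z^2+G,\qquad z=\frac{1-AB}{\sqrt{C+A+B}},\qquad
G=A(1-\cos\theta)+B(1-\cos\phi).
\end{equation}
So $Q$ vanishes only when $(J,K)$ is on the critical line $AB=1$ and
$\theta=\phi=0$. For $w\neq0$ the support of $\nu_w$ avoids the origin, and
$f_w$ is analytic. The function $f_0$ is analytic off the critical line.
It is $C^1$ across that line by dominated convergence. Indeed, with
$\nabla$ the gradient in $(J,K)$ and $|\theta|,|\phi|\leq\pi$, we have there
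\[
|\nabla Q|/Q=O(Q^{-1/2})=O\big((\theta^2+\phi^2)^{-1/2}\big).
\]

\begin{lemma}\label{press}
If $t_n$ has type $w$, then $n^{-1}\log Z_{n,t_n}(J,K)\to f_w(J,K)$ for all
$J,K\geq0$.
\end{lemma}

\begin{proof}
The functions $n^{-1}\log Z_{n,t}$ are uniformly Lipschitz and $f_w$ is
continuous. So we may assume that $J,K>0$ and $AB\neq1$.

Write $L=L_{n,t_n}$. Our graph is drawn with straight edges and square faces
on the torus $\mathbb R^2/L$. For $\beta\in L/2L$, let $W_\beta\geq0$ be the
part of the sum in (\ref{HT}) that comes from the $\Gamma$ of homology class
$\beta$ modulo 2. Let $W=\sum_\beta W_\beta$. The Kac--Ward matrix is $1-\mathcal T$,
where $\mathcal T$ is indexed by oriented edges. If $e'$ follows $e$ without
backtracking, $\mathcal T_{ee'}$ is the weight of $e$ ($\tanh J$ or $\tanh K$)
times $e^{{\rm i}\vartheta/2}$, with $\vartheta$ the turning angle. The other
entries vanish. The Kac--Ward theorem on the torus (\cite{Ci}; see
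\cite{CD}, Proposition 2.1) says that this matrix, twisted by a character
$\chi:L\to\{\pm1\}$, has determinant
\[
\Delta_\chi^2,\qquad\mbox{where}\quad
\Delta_\chi=W_0-\sum_{\beta\neq0}\chi(\beta)W_\beta .
\]
Clearly $|\Delta_\chi|\leq W$, and $2W=-\Delta_1+\sum_{\chi\neq1}\Delta_\chi$.
Hence $\max|\Delta_\chi|\leq W\leq2\max|\Delta_\chi|$.

Let $X_\chi$ be the set of the $n$ pairs $(\theta,\phi)$ with
$e^{{\rm i}(a\theta+b\phi)}=\chi(a,b)$ for all $(a,b)\in L$. Fourier
transformation splits the twisted matrix into $4\times4$ blocks indexed by
$X_\chi$. Their determinants are the classical ones \cite{KW}, namely
$Q(\theta,\phi)/(\cosh J\cosh K)^2$. Therefore
\begin{equation}\label{fin}
\frac1n\log Z_{n,t_n}=\log2+\max_\chi\frac1{2n}\sum_{X_\chi}\log Q+O(1/n).
\end{equation}

The Fourier coefficients of the uniform measure on $X_\chi$ equal $\chi$ on
$L$ and vanish elsewhere. If $w=0$, all these measures converge weakly to
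$\nu_0$, and we are done because $\log Q$ is continuous.

If $w\neq0$, then $w$ is a primitive vector of $L$ for large $n$, so both
values of $\chi(w)$ occur. The measures with $\chi(w)=-1$ converge to
$\nu_w$, whose coefficient at $kw$ is $(-1)^k$. Those with $\chi(w)=1$
converge to the measure with coefficient $1$ at each $kw$. In both limits
all other coefficients vanish. Now
\[
\log Q=\log C-\sum_{j\geq1}\frac1j\Big(\frac{A\cos\theta+B\cos\phi}{C}\Big)^j
\]
has an absolutely convergent Fourier series whose non-constant terms have
coefficients $\leq0$. So $\nu_w$ gives the larger of the two limits in
(\ref{fin}).
\end{proof}

It follows that $f_w$ is convex and that $f_w\geq J+K$. Thus $I_w$ is finite,
convex and lower semicontinuous on $[0,1]$, hence continuous. Also
$f_w(J,K)\geq f_w(J,0)=\log(2\cosh J)$, which gives $I_w(0)=0$.

The next lemma is the usual tilting argument of large deviation theory
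\cite{dH}.

\begin{lemma}\label{tilt}
Let $t_n$ have type $w$, let $J,K>0$, and put $(u,v)=\nabla f_w(J,K)$. There
are $\kappa_n\to0$ such that at least $e^{n[f_w(J,K)-Ju-Kv]-o(n)}$
configurations $s$ satisfy $|U-u|\leq\kappa_n$ and $|V-v|\leq\kappa_n$.
\end{lemma}

\begin{proof}
Give $s$ the probability $e^{n(JU+KV)}/Z_{n,t_n}$. For small $h$ and $k$,
Lemma \ref{press} gives
\[
n^{-1}\log\EE e^{n(hU+kV)}\to f_w(J+h,K+k)-f_w(J,K).
\]
Since $f_w$ is differentiable, the exponential Chebyshev inequality shows
that $(U,V)\to(u,v)$ in probability. If $\kappa_n\to0$ slowly enough, the set in
question thus has probability at least $1/2$. Each of its elements has
probability $e^{n[Ju+Kv-f_w]+o(n)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Changing $\eta$ into $-\eta$ changes the sign of $M$, so it is enough to
treat the event $M\geq\delta$. The upper bound follows from Lemmas
\ref{count} and \ref{press}.

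For the lower bound, let $\kappa>0$. Since $f_w\geq J+K$, the function
\[
f_w(J,K)-Jr-K\delta-\kappa\log(JK)
\]
has a minimum at some $J,K>0$. There $u=r+\kappa/J>r$ and
$v=\delta+\kappa/K>\delta$, and
\[
f_w-Ju-Kv=f_w-Jr-K\delta-2\kappa\geq H(r)-I_w(\delta)-2\kappa .
\]
Apply Lemmas \ref{tilt} and \ref{count}, divide by $\binom nm$, and let
$\kappa\to0$.
\end{proof}

\app{APPENDIX 2. The worst time.}

\begin{lemma}\label{comp}
\begin{enumerate}
\item[(i)] $f_{(a,b)}\leq f_{(0,b)}$, and $f_{(0,b)}$ is non-increasing in $b$.
\item[(ii)] If $w=0$, or if $w=(a,b)$ with $a\neq0$ and $b\geq2$, then
$f_w\leq f_{(1,2)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By continuity we may assume that $J,K>0$ and $AB\neq1$.

(i) Define $\gamma(\theta)>0$ by $C-A\cos\theta=B\cosh\gamma$. The product of
$\cosh\gamma-\cos\phi$ over the $b$ solutions of $b\phi\equiv\psi$ is
$2^{1-b}(\cosh b\gamma-\cos\psi)$. Hence
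\[
f_{(a,b)}=\frac12\log(2B)+\frac1{2b}\int_0^{2\pi}
\log(2\cosh b\gamma+2\cos a\theta)\,\frac{d\theta}{2\pi}.
\]
This is largest for $a=0$. In that case the last term is the average of
$\gamma/2+b^{-1}\log(1+e^{-b\gamma})$, which decreases with $b$.

(ii) This is a rearrangement argument of the ``bathtub'' kind. Put
$X=\cos\theta$ and $Y=\cos\phi$. Under each $\nu_w$ considered, $\theta$ and
$\phi$ are separately uniform, and $\EE(Y|\theta)=0$. Under $\nu_{(1,2)}$ we
have in addition $X=1-2Y^2$. Write
\[
\log Q=\log(C-A-BY)+\int_{-1}^1{\bf 1}_{X\leq x}\,g_x(Y)\,dx,
\qquad g_x(y)=\frac{A}{C-Ax-By}.
\]
The mean of the first term does not depend on $w$.

Fix $x\in(-1,1)$, and put $y_0=\sqrt{(1-x)/2}$. Let $\ell$ be the affine
function that agrees with $g_x$ at $\pm y_0$. As $g_x$ is convex on
$[-1,1]$, the difference $g_x-\ell$ is $\leq0$ for $|y|\leq y_0$ and $\geq0$
for $|y|\geq y_0$. Using $\EE(Y|\theta)=0$, we get
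\begin{align*}
\EE[{\bf 1}_{X\leq x}\,g_x(Y)]
&=\ell(0)\,\nu_w(X\leq x)+\EE[{\bf 1}_{X\leq x}(g_x-\ell)(Y)]\\
&\leq\ell(0)\,\nu_w(X\leq x)+\EE[{\bf 1}_{|Y|\geq y_0}(g_x-\ell)(Y)].
\end{align*}
The last line does not depend on $w$. For $w=(1,2)$ there is equality, since
$X\leq x$ is then the same event as $|Y|\geq y_0$.
\end{proof}

\noindent{\bf The explicit rates.} Under $\nu_{(0,2)}$ we have $\cos\phi=0$.
The average of $\log(C-A\cos\theta)$ is $\log\frac12(C+\sqrt{C^2-A^2})$, and
this gives (\ref{ladder}).

To obtain (\ref{zig}), take $n$ odd and $t=(n-1)/2$, which has type $(1,2)$.
Put $\sigma_j=s_{jt}s_{(j+1)t}$. As $2t\equiv-1$, we have $nV=\sum\sigma_j$ and
$nU=\sum\sigma_j\sigma_{j+1}$. The constraint $\prod\sigma_j=1$ changes the
partition function by a bounded factor. So $f_{(1,2)}$ is the free energy of
the Ising chain with coupling $J$ in a field $K$. Its Gibbs state is a
stationary Markov chain, whose entropy is $f-(J,K)\cdot\nabla f$.

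For $\delta^2\leq r$, consider the Markov chain with pair probabilities
\[
q_{++}=\frac{1+r+2\delta}4,\qquad q_{--}=\frac{1+r-2\delta}4,\qquad
q_{+-}=q_{-+}=\frac{1-r}4 .
\]
It has $\nabla f=(r,\delta)$. Its field is positive, and its coupling satisfies
$e^{4J}=q_{++}q_{--}/q_{+-}^2\geq1$, strictly so if $\delta^2<r$. By convexity
it realizes the infimum in (\ref{I}). Its entropy is
\[
H(r)+\mu\log2+(1-\mu)H\Big(\frac\delta{1-\mu}\Big)-H(\delta),
\]
which gives the first line of (\ref{zig}). If $\delta^2>r$, take $J=0$ and
$\tanh K=\delta$. There $\nabla f=(\delta^2,\delta)$, so this point is the
minimizer in the quadrant. The minimum is $H(\delta)$, which gives the second
line.

For small $\delta$, let $\tanh J_r=r$, and put
\[
c=\cosh2J_r=\frac{1+r^2}{1-r^2},\qquad c'=\frac{1+r}{1-r},\qquad
\mbox{so that}\quad c<c'<2c .
\]
By (\ref{ladder}), the gradient of $f_{(0,2)}$ at $(J_r,0)$ is $(r,0)$, and its
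Hessian is diagonal with entries $1-r^2$ and $2c$. Together with (\ref{zig}),
this gives
\begin{equation}\label{exp1}
I_{(0,2)}(\delta)\sim\frac{\delta^2}{4c},\qquad
I_{(1,2)}(\delta)\sim\frac{\delta^2}{2c'}.
\end{equation}
Under $\nu_{(0,3)}$ the angles are independent, $\cos\phi$ has mean $0$, and
$\cos^2\phi$ has mean $1/2$. At $J=J_r$, the averages of $(c-A\cos\theta)^{-1}$
and $(c-A\cos\theta)^{-2}$ are $1$ and $c$. Expanding (\ref{f}), we find
$f_{(0,3)}(J_r,K)=H(r)+J_rr+cK^2/2+O(K^3)$. The choice $K=\delta/c$ in (\ref{I})
now gives
\begin{equation}\label{exp2}
I_{(0,3)}(\delta)\geq\frac{\delta^2}{2c}-O(\delta^3).
\end{equation}

It remains to exclude the early times. The point of the next lemma is that
its threshold does not depend on $t$.

\begin{lemma}\label{early}
There is a $\delta_1>0$, depending only on $\mu$, such that for every
$0<\delta<\delta_1$ and every fixed $t\geq1$,
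\[
\max_\eta\PP\big(|M(t)-r^tM(0)|\geq\delta\big)\leq e^{-nI_{(1,2)}(\delta)+o(n)}.
\]
\end{lemma}

\begin{proof}
Let the $\epsilon_i$ be independent with mean $r$. The event $|S|=m$ then has
probability $e^{-o(n)}$, and conditioning on it gives $\PP$. So it is enough to
prove the bound for independent variables. Replace $\eta_i$ by $0$ unless
$0\leq i\leq n-t$. This changes $n[M(t)-r^tM(0)]$ by at most $2t$, and turns it into
\[
N=\sum_i\eta_i(\epsilon_i\cdots\epsilon_{i+t-1}-r^t)
=\sum_{j=0}^{n-1}(\epsilon_j-r)h_j,
\]
where, by telescoping each product,
\[
h_j=\sum_{k=0}^{t-1}r^k\,\eta_{j+k+1-t}\,\epsilon_{j+k+1-t}\cdots\epsilon_{j-1}.
\]
The product is empty for $k=t-1$. Since $h_j$ depends only on earlier
variables, $N$ is a martingale sum. Its increments are bounded by
$b_0=2/(1-r)$, and their conditional variances add up to
$\Sigma=(1-r^2)\sum_jh_j^2$.

The term $(k,l)$ in $h_j^2$ is a product of $|k-l|$ consecutive $\epsilon$'s,
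with a coefficient of modulus at most $r^{k+l}$. Therefore
\[
\EE\Sigma\leq n(1-r^2)\sum_{k,l\geq0}r^{k+l+|k-l|}=nc .
\]
For the same reason, changing one $\epsilon_i$ changes $\Sigma$ by at most
$b_1=2\sum_{k,l\geq0}|k-l|r^{k+l}$. Put $\kappa=(c'-c)/2$. The bounded
difference inequality \cite{Mc} bounds the probability of
$\Sigma>n(c+\kappa)$ by $e^{-2n\kappa^2/b_1^2}$. Freedman's inequality \cite{Fr}
bounds the probability that $|N|\geq x$ and $\Sigma\leq y$ by
$2e^{-x^2/(2(y+b_0x))}$. Our event thus has exponential rate at least
\[
\min\Big\{\frac{2\kappa^2}{b_1^2},\ \frac{\delta^2}{2(c+\kappa+b_0\delta)}\Big\}.
\]
None of the constants depends on $t$. Since $c+\kappa<c'$, this exceeds
$I_{(1,2)}(\delta)$ for small $\delta$, by (\ref{exp1}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(a)--(c)]
(a) There are at most $n$ times, so it is enough to bound the probability at
the worst time $t_n$. Pass to a subsequence with a type $w$. If $w=(a,b)$, then
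$b\neq1$, because $t_n$ and $n-t_n$ both diverge. If $w=(0,b)$, then $n$ divides
$bt_n$ but not $t_n$. So $b$ has a prime factor in common with $n$, and $b\geq p$;
this case cannot occur if $p=\infty$. Lemma \ref{comp} now gives $I_w\geq R_p$
in all cases, and Theorem \ref{T1} gives the upper bound.

For the lower bound, use the following times, which lie in $[n/3,n/2]$. For
finite $p$, the time $\lfloor p/2\rfloor n/p$ has type $(0,p)$. For odd $n$, the
time $(n-1)/2$ has type $(1,2)$. For even $n$ the second time is not needed,
since $I_{(0,2)}\leq I_{(1,2)}$ by Lemma \ref{comp}(i).

(b) Take $\delta_0\leq\delta_1$. Along a subsequence, the worst time is either
constant or divergent. In the first case use Lemma \ref{early} and
$I_{(1,2)}\geq R_p$. In the second case $r^{t_n}M(0)\to0$ uniformly in $\eta$, and
the argument of (a) applies, because each $I_w$ is continuous. The same
observation gives the lower bound.

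(c) Lemma \ref{comp}(i) gives $R_p\geq R_2=I_{(0,2)}$. This function is
non-decreasing, so it is positive by (\ref{exp1}). For $p\geq3$ we have
$I_{(0,p)}\geq I_{(0,3)}$, and the latter exceeds $I_{(1,2)}$ on $(0,\delta_0)$ if
$\delta_0$ is small, by (\ref{exp1}) and (\ref{exp2}). This also proves
(\ref{small}).

Finally, keep in $Z_{n,n/p}$ only the configurations of period $n/p$. We get
$f_{(0,p)}\geq K+p^{-1}\log(2\cosh pJ)$, whence $I_{(0,p)}\leq(1-1/p)H(r)$. On the
other hand, $I_{(1,2)}(\delta)\to H(r)$ as $\delta\to1$.
\end{proof}

\app{APPENDIX 3. The all-white ring.}

\begin{lemma}\label{white}
Let $t_n$ have type $w$, and let $0<v<1$. Assume one of the following:
\begin{enumerate}
\item[(i)] $w=0$;
\item[(ii)] $m$ is even and $w=(0,p)$;
\item[(iii)] $m$ is even, $w=(1,2)$ and $v^2<r$.
\end{enumerate}
Then there are $\kappa_n\to0$ such that, for the all-white colouring,
\[
\PP\big(|M(t_n)-v|\leq\kappa_n\big)\geq e^{-nI_w(v)-o(n)}.
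\]
In case (i), the same bound holds for the event $|M(t_n)+v|\leq\kappa_n$.
\end{lemma}

\begin{proof}
The function $f_w-Jr-Kv$ has a minimum in the quadrant, since $f_w\geq J+K$. In
cases (i) and (ii), (\ref{f}) gives $\partial_Jf_w(0,K)=\partial_Kf_w(J,0)=0$, so
the minimum is in the interior. In case (iii) we found an interior minimum in
Appendix 2. Thus Lemma \ref{tilt} provides $e^{n[H(r)-I_w(v)]-o(n)}$
configurations $s$ with $U=r+o(1)$ and $V=v+o(1)$. Here and below the errors are
uniform in $s$. We must correct first the parity, then the number of scatterers.

Let $\omega=(-1)^m$. The quantities $U$ and $V$ make sense for sign sequences
on $\ZZ$ with $g_{i+n}=\omega g_i$. I claim that there is such a sequence with
$U(g)\to1$ and $V(g)\to1$, and in case (i) another one with $U(g)\to1$ and
$V(g)\to-1$. In cases (ii) and (iii), take $g=1$. In case (i), consider the $n$
pairs $(\theta,t_n\theta)$ with $e^{{\rm i}n\theta}=\omega$. They become
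equidistributed, because their Fourier coefficients vanish outside $L_{n,t_n}$.
So we can choose such pairs tending to $(0,0)$, or to $(0,\pi)$. Put
$g_j={\rm sign}\cos(j\theta+\psi)$. For uniform $\psi$, the mean of $g_jg_{j+k}$
is $1-\frac2\pi\,{\rm dist}(k\theta,2\pi\ZZ)$. Hence the mean of $U(g)+V(g)$, or of
$U(g)-V(g)$, tends to $2$. A suitable choice of $\psi$ proves the claim.

Put $s'=gs$. Then $U(s')=r+o(1)$ and $V(s')=\pm v+o(1)$. The number of sign
changes of $s'$ per period is $m+o(n)$, and it has the parity of $m$. If it
exceeds $m$, some run of equal signs has length at most $n/m$, and flipping that
run removes two sign changes. If it is less than $m$, then some run has length
at least three, because $m<n/2$. Flipping an interior spin of that run adds two
sign changes. All flips are repeated with period $n$.

After $o(n)$ spin flips per period we reach a sequence $s''$ with exactly $m$
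sign changes. The scatterers $\epsilon_i=s''_is''_{i+1}$ give
$M(t_n)=V(s'')=\pm v+o(1)$. The set $S$ determines $s$ up to a global sign and
$o(n)$ flips, so each $S$ is obtained at most $e^{o(n)}$ times.
\end{proof}

Theorem \ref{T2}(d) follows: apply the lemma at the times used for the lower
bound in part (a), and let $v$ decrease to $\delta$.

\begin{proof}[Proof of Theorem \ref{T3}]
(a) The rate follows from Theorem \ref{T1} and Lemma \ref{white}. For the
strict inequality, note that for large $n$ the torus has $n$ faces, each bounded
by a cycle of length four and adjacent to at most four others. So there are at
least $n/5$ edge-disjoint faces. Keeping only their unions in (\ref{HT}), we get
\[
f_0\geq\log(2\cosh J\cosh K)+\tfrac15\log(1+\tanh^2J\tanh^2K).
\]
The minimizer in (\ref{I}) has $J,K>0$, and $\log\cosh J-Jr\geq-D(r)$. So the
minimum is strictly greater than $\log2-D(r)-D(\delta)=H(r)-D(\delta)$.

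(b) Given $S$, let $v_n$ be the average of the signs
$\epsilon_i\cdots\epsilon_{i+t_n-1}$. This is $M(t_n)$ for the all-white ring. By
(\ref{M}), the conditional law of $M(t_n)$ is hypergeometric. Stirling's formula
gives each attainable value $y_n$ the conditional probability
\[
\exp\big(-n\mathcal I(x_n,v_n,y_n)+O(\log n)\big).
\]
There are $O(n^2)$ pairs $(v_n,y_n)$. For the upper bound, take the most likely
pair with $y_n\geq\delta$, and pass to a convergent subsequence. Then use Theorem
\ref{T1}, the continuity of $I_0$, and the continuity of $\mathcal I$ on the closed
set where it is finite.

For the lower bound, note that $\mathcal I(x,\cdot,\cdot)$ is finite on the
rectangle $|v+y|\leq1+x$, $|v-y|\leq1-x$. Let $(v,y)$ be an interior point with
$v\neq0$ and $y>\delta$. By Lemma \ref{white}, $v_n=v+o(1)$ with probability at
least $e^{-nI_0(|v|)-o(n)}$, and then some value $y_n=y+O(1/n)$ is attainable. The
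rectangle contains $(x,1)$, so such points are dense in its part $y\geq\delta$.
This proves the formula.

Finally, take $y=\delta$ and $v=x\delta$. The first sign is then independent of
the product, and $\mathcal I=D(\delta)-D(x\delta)$. If $x\neq0$, part (a) gives
$I_0(|x|\delta)<D(x\delta)$.
\end{proof}

\app{APPENDIX 4. The singularity.}

I now prove Theorem \ref{T4}, writing $f=f_0$.

\vspace{3mm}\noindent{\bf Uniform convexity.}
For a sequence of type $0$ and large $n$, our graph is simple and of degree
four. Choose at least $n/5$ pairwise non-adjacent sites, and condition the Ising
measure on all other spins. The chosen spins become independent, with variances
at least $\cosh^{-2}(2J+2K)$. In $n(\lambda_1U+\lambda_2V)$, a chosen spin $s_i$
has the coefficient
\[
\lambda_1(s_{i-1}+s_{i+1})+\lambda_2(s_{i-t}+s_{i+t}).
\]
For bounded $J$ and $K$, every pattern of these four neighbours has probability
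bounded below. Hence the variance of $n(\lambda_1U+\lambda_2V)$ is at least a
positive constant times $n(\lambda_1^2+\lambda_2^2)$. By Lemma \ref{press}, $f$ is
uniformly convex on bounded sets.

The minimizer $(J(\delta),K(\delta))$ in (\ref{I}) is interior, by Appendix 3, so
it solves $\nabla f=(r,\delta)$. By uniform convexity it is unique and locally
Lipschitz in $\delta$, and $I_0'(\delta)=K(\delta)$. By the inverse function
theorem, it is analytic in $\delta$ as long as it stays off the critical line.

\vspace{3mm}\noindent{\bf The critical line.}
On that line, put $A=\tan\alpha$ and $B=\cot\alpha$. Then
$\partial_JQ=2(1-\cos\theta)/\cos\alpha$. For $0<\theta\leq\pi$, the average of
$1/Q$ over $\phi$ is
\[
\big[(C-A\cos\theta)^2-B^2\big]^{-1/2}
=\Big[2\sin\tfrac\theta2\,\sqrt{1+A^2\sin^2\tfrac\theta2}\,\Big]^{-1}.
\]
We recover the known critical correlation
\begin{equation}\label{uc}
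\partial_Jf=\frac1\pi\int_0^\pi
\frac{\sin\frac\theta2\,d\theta}{\sqrt{1-\sin^2\alpha\cos^2\frac\theta2}}
=\frac{2\alpha}{\pi\sin\alpha}.
\end{equation}
By symmetry, $\partial_Kf$ is obtained by changing $\alpha$ into $\pi/2-\alpha$.
The function (\ref{uc}) has a positive derivative on $(0,\pi/2)$, and goes from
$2/\pi$ to $1$. So the minimizer never meets the critical line if $r\leq2/\pi$. If
$r>2/\pi$, it meets it exactly once, at the point (\ref{crit}).

\vspace{3mm}\noindent{\bf Behaviour near $\delta_c$.}
We work near that critical point, with $z\neq0$ in the notation (\ref{Q}).
Integrals are with respect to $\nu_0$. We have $G\asymp\theta^2+\phi^2$, and all
derivatives of $G$ in $(J,K)$ are $O(G)$. In particular,
\[
\int Q^{-1}\asymp\log(1/|z|),\qquad z^2\int Q^{-2}=O(1).
\]
The Hessian of $f$ is $\HH=\frac12\int(\nabla^2Q/Q-\nabla Q\otimes\nabla Q/Q^2)$.
Inserting $Q=z^2+G$, we obtain
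\begin{equation}\label{hess}
\HH=\Lambda\,\nabla z\otimes\nabla z+\HH^0+O\big(|z|\log(1/|z|)\big),
\end{equation}
where
\[
\Lambda=\int Q^{-1}-2z^2\int Q^{-2}\asymp\log(1/|z|),\qquad
\HH^0=\frac12\int\nabla^2\log G .
\]
Indeed, the terms containing $z\nabla^2z$ or $z\nabla z\otimes\nabla G$ are
$O(|z|\int Q^{-1})$. In the terms containing only derivatives of $G$, replacing
$Q$ by $G$ costs $O(z^2\int Q^{-1})$. The matrix $\HH^0$ is smooth across the
critical line.

The vector field $\xi=(\partial_Kz,-\partial_Jz)$ does not vanish near that line,
and is tangent to the level curves of $z$. Put
\[
q=\xi\cdot\HH\xi,\qquad\rho=(\HH\xi)_1 .
\]
The first term of (\ref{hess}) contributes to neither of them. So $q$ and $\rho$
are smooth functions up to errors $O(|z|\log(1/|z|))$. By uniform convexity, $q$
is bounded below by a positive constant.

Next, $\rho$ is the derivative of $\partial_Jf$ along $\xi$. Integrate this
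relation along the flow of $\xi$ and let $z\to0$. Since $\rho$ and $\partial_Jf$
extend continuously, the relation persists on the critical line. By (\ref{uc}),
$\rho$ does not vanish there. Finally,
$\det\HH=\Lambda q+O(1)\asymp\log(1/|z|)$.

Differentiating $\nabla f=(r,\delta)$ gives
$(J',K')=(-\HH_{12},\HH_{11})/\det\HH$. With the algebraic identity
$q\HH_{11}=(\partial_Jz)^2\det\HH+\rho^2$, this yields, for $\delta\neq\delta_c$,
\[
\frac{dz}{d\delta}=\frac{\rho}{\det\HH},\qquad
I_0''(\delta)=\frac{(\partial_Jz)^2}{q}+\frac{\rho^2}{q\det\HH}.
\]
The first equation gives $|\delta-\delta_c|\asymp|z|\log(1/|z|)$. In the second,
the first term is therefore a constant plus $O(|\delta-\delta_c|)$, and the last
term is $\asymp1/\log(1/|\delta-\delta_c|)$. So $I_0''$ has a limit at $\delta_c$.
As $I_0'$ is continuous, $I_0$ is $C^2$, and Theorem \ref{T4} follows.\qed

\end{document}
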